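\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Transfer maps for convex symplectic domains without action filtrations}
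\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kwon and Oba that a subdomain with exact complement in a convex symplectic domain induces a transfer map on symplectic cohomology. We use multiples of a single Hamiltonian, for which one application of Stokes' theorem shows that a Floer curve with output in the subdomain lies entirely in the subdomain. The transfer map is then the projection onto the orbits in the subdomain, and it commutes with the product and with the map from quantum cohomology already on cochains.
\end{abstract}

\maketitle

\section{Introduction}

Viterbo \cite{Vit} associated with an inclusion $W\subset V$ of Liouville domains a transfer map from the symplectic cohomology of $V$ to that of $W$. McLean \cite{McL} and Ritter \cite{Rit13} showed that it respects products. Kwon and Oba \cite{KO} recently extended these results to domains that need not be exact in the interior. The aim of this note is to give a simpler proof of their theorem.

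Let $V$ be a convex symplectic domain, with a primitive $\lambda$ of the symplectic form near $\p V$. A subdomain $i\colon W\hookrightarrow V$ is \emph{complement-exact} if $\lambda$ extends to a primitive near $V\setminus\Int W$ which makes $W$ a convex symplectic domain as well. We write $\Lambda_V$ and $\Lambda_W$ for the two Novikov fields; the definitions are recalled in Section \ref{sec: floer}.

\begin{theorem}[Kwon--Oba {\cite[Theorem 1.1]{KO}}]\label{thm: main}
Suppose that $W\subset V$ is complement-exact, that $c_1(V)|_{\pi_2(V)}=0$, and that $\pi_1(\p W)=0$. Then the inclusion identifies $\Lambda_W$ with $\Lambda_V$, and there is a homomorphism of unital $\Z$-graded algebras
\[
\Phi\colon \SH^*(V;\Lambda_V)\rightarrow \SH^*(W;\Lambda_W)
\]
for which the following square commutes.
\[
\begin{tikzcd}
\SH^*(V) \arrow{r}{\Phi} & \SH^*(W)\\
\QH^*(V) \arrow{r}{i^*} \arrow{u}{c^*} & \QH^*(W) \arrow[swap]{u}{c^*}
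\end{tikzcd}
\]
\end{theorem}

The usual way to construct transfer maps is to separate the orbits inside $W$ from those outside by their action; see \cite{Vit, McL, Rit13}, or \cite{Fau, BC} for later accounts. Without exactness the action is multivalued, and Kwon and Oba replace it by a cut-off functional modelled on that of McLean--Ritter \cite{MR}. They prove that this functional is monotone along Floer trajectories, continuation cylinders and pairs of pants. They then insert a neck whose length depends on the distance from the slope to the Reeb spectrum, estimate the action in five regions, and make a second round of estimates for the product. Finally, they identify the resulting quotient with the Floer complex of $W$ by the integrated maximum principle of Abouzaid--Seidel \cite[Lemma 7.2]{AS}.

Our observation is that the argument behind this last step can do all the work. Let $Z$ be the Liouville vector field and $r$ the radial coordinate near $\p W$. We use Hamiltonians that satisfy
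\[
H=\kappa r \quad\text{near } \p W, \qquad\qquad ZH\leq H \quad\text{outside } W.
\]
For these, an input lying outside $W$ enters Stokes' formula with the same sign as the boundary term. Hence a Floer curve whose \emph{output} lies in $W$ is contained in $W$, with no assumption on its inputs (Proposition \ref{prop: confine}). This shows at once that the orbits outside $W$ span a subcomplex and an ideal, and that the quotient is the Floer complex of $W$. No filtration or neck is needed, and we never locate the orbits or compare their actions.

The two ingredients are not new. The Stokes argument is that of \cite[Lemma 7.2]{AS}, and versions with asymptotes outside the domain appear in \cite[Section 7]{AS} and \cite{Abo}. The positivity of $H-ZH$ outside the subdomain is part of condition (4.9) in \cite{AS}. There it is combined with shrinking the subdomain by the Liouville flow, which is not possible for non-exact $W$. The idea of finding subcomplexes by confining curves, rather than by action alone, is used systematically by Cieliebak--Oancea \cite{CO}. The comparison of Novikov fields in Lemma \ref{lem: caps} is the argument of Kwon and Oba, which we include for completeness. The only results we assume are the foundations of Floer theory listed in Section \ref{sec: SH}, which concern one domain at a time.

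\section{Floer theory on convex symplectic domains}\label{sec: floer}

\subsection{Domains and subdomains}
A \emph{convex symplectic domain} is a compact connected symplectic manifold $(V^{2n},\omega)$ with a primitive $\lambda$ of $\omega$ near $\p V$, such that the vector field $Z$ defined by $\iota_Z\omega=\lambda$ points outward along $\p V$. Its completion is $\hV=V\cup([1,\infty)\times\p V)$. On the end we have $\lambda=r_V\,\lambda|_{\p V}$ and $Z=r_V\p_{r_V}$.

If $W\subset V$ is complement-exact, then $\lambda$ and $Z$ are defined near $\hV\setminus\Int W$, and $Z$ points out of $W$. The flow of $Z$ gives a coordinate $r$ near $\p W=\{r=1\}$ with $\lambda=r\,\lambda|_{\p W}$ and $Z=r\p_r$. We also write $r$ for the radial coordinate of $\hW$.

Our sign convention is $\omega(\cdot,X_H)=dH$. Thus, wherever $\lambda$ is defined,
\begin{equation}\label{eq: ZH}
\lambda(X_H)=\omega(Z,X_H)=ZH,
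\end{equation}
and $X_r$ is the Reeb vector field $R$ of $\p W$. A compatible almost complex structure $J$ is \emph{cylindrical} on a collar or an end if it is invariant under the flow of $Z$ and $\lambda\circ J$ is the differential of the radial coordinate.

\subsection{Symplectic cohomology}\label{sec: SH}
Assume that $c_1(V)|_{\pi_2(V)}=0$. The material in this subsection is standard; see \cite{HS, PSS, Rit13, Rit14, BR}.

\subsubsection{Cochains}
Let $\Gamma_V\subset\R$ be the group of symplectic areas of spheres in $V$, which is canonically $\pi_2(V)/\ker\omega$. The Novikov field is
\[
\Lambda_V=\Big\{\sum\nolimits_j n_jT^{a_j} \;\Big|\; n_j\in\Z_2,\ a_j\in\Gamma_V,\ a_j\rightarrow\infty\Big\}.
\]
A Hamiltonian $H\colon S^1\times\hV\rightarrow\R$ is \emph{admissible} if its $1$-periodic orbits are nondegenerate and $H=\kappa r_V+b$ at infinity, where the slope $\kappa>0$ is not a Reeb period of $\p V$. The $\Lambda_V$-vector space $\CF^*(H)$ has the contractible $1$-periodic orbits as a basis. We fix a capping disk for each of them, and we give $x$ the degree $n-\CZ(x)$.

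\subsubsection{Floer data}
Let $(S,j)$ be a Riemann sphere with one negative puncture and at most two positive punctures. It has cylindrical coordinates $(s,t)$ near each puncture, with $s\rightarrow-\infty$ or $s\rightarrow+\infty$ according to the sign. A \emph{Floer datum} $(K,J)$ consists of compatible almost complex structures $J=(J_z)_{z\in S}$ on $\hV$ and a function-valued $1$-form
\[
K=F\beta,\qquad F\colon S\times\hV\rightarrow\R,\quad \beta\in\Omega^1(S).
\]
At each puncture it converges to a pair $(H\,dt,J_t)$ with $H$ admissible. As in \cite{AS}, we ask only for convergence faster than any exponential, with all derivatives. The datum is \emph{admissible} if, outside a compact subset of $\hV$, each $J_z$ is cylindrical and $K=r_V\gamma+\gamma_0$ with $\gamma,\gamma_0\in\Omega^1(S)$ and $d\gamma\leq0$. We write $d_SK$ for the exterior derivative of $K$ in the direction of $S$.

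A \emph{solution} is a map $u\colon S\rightarrow\hV$ that satisfies
\begin{equation}\label{eq: Floer}
Y\circ j=J\circ Y,\qquad\text{where } Y:=du-X_F\otimes\beta,
\end{equation}
and converges to $1$-periodic orbits at the punctures. The orbit at the negative puncture is its \emph{output}, and the others are its \emph{inputs}. The capping disks close $u$ up to a sphere of some area $a\in\Gamma_V$, and $u$ is counted with weight $T^a$.

\subsubsection{Operations}\label{sec: operations}
For generic admissible data, the weighted counts of rigid solutions define the following operations. On cohomology, (O2)--(O4) do not depend on which admissible datum with the given asymptotics is used, and they are compatible with continuation maps.
\begin{enumerate}
\item[(O1)] The cylinder with the datum $(H\,dt,J_t)$, with solutions counted modulo translation, gives the \emph{differential} of $\CF^*(H)$. Its cohomology is $\HF^*(H)$.
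\item[(O2)] The cylinder with an $s$-dependent datum gives the \emph{continuation maps}. The symplectic cohomology $\SH^*(V)$ is the direct limit of $\HF^*(H)$ along any sequence of Hamiltonians whose slopes increase to infinity.
\item[(O3)] The pair of pants gives maps $\HF^*(H)\otimes\HF^*(H')\rightarrow\HF^*(H'')$, which induce the \emph{product} of $\SH^*(V)$.
\item[(O4)] The plane $(\R\times S^1)\cup\{z_0\}$, with $K=0$ near the point $z_0$ at $s=+\infty$, gives the \emph{PSS map} $\psi\colon C^*(f)\rightarrow\CF^*(H)$. Here $f$ is a Morse function on $\hV$ increasing with $r_V$ at infinity, and its Morse complex $C^*(f)$ computes $\QH^*(V)=\Ho^*(V;\Lambda_V)$. The coefficient of $x$ in $\psi(p)$ counts solutions with output $x$ such that the negative gradient line from $u(z_0)$ converges to $p$. The map $c^*$ is $\psi$, for $H$ of small slope, followed by the map to the direct limit. The unit of $\SH^*(V)$ is $c^*(1)$.
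\end{enumerate}

\section{Construction of the transfer map}

From now on, $W\subset V$ is as in Theorem \ref{thm: main}.

\subsection{The Hamiltonians}
Choose $\delta>0$ so small that the coordinate $r$ is defined for $|r-1|\leq3\delta$, and let $N=\{|r-1|\leq\delta\}$. Fix an end $E=\{r_V\geq \mathrm{const}\}$ of $\hV$ disjoint from $W\cup\{r\leq1+3\delta\}$. Put $U=\hV\setminus(N\cup E)$.

\begin{lemma}\label{lem: rho}
There is a smooth function $\rho\colon\hV\rightarrow(0,\infty)$ with $W=\{\rho\leq1\}$ such that
\[
\rho=r \ \text{ on } N,\qquad \rho=\epsilon r_V+c \ \text{ on } E,\qquad Z\rho<\rho \ \text{ outside } W\cup N,
\]
for some constants $\epsilon,c>0$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi(r)$ that equals $r$ for $r\leq1+\delta$, has $\chi''<0$ on $(1+\delta,1+2\delta)$, and is a constant $c$ for $r\geq1+2\delta$. Extend it over the rest of $W$ with values in $(0,1)$, and over the rest of $\hV$ by $c$. On the collar, $\chi-Z\chi=\chi-r\chi'$ vanishes at $r=1+\delta$ and has derivative $-r\chi''$. So $Z\chi<\chi$ outside $W\cup N$.

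Next take a smooth function $g\geq0$ that equals $r_V$ on $E$ and is supported in $\{\chi=c\}$. Then $g-Zg$ has compact support, and $\rho=\chi+\epsilon g$ works as soon as $\epsilon|g-Zg|<c$.
\end{proof}

The Reeb periods of a closed contact manifold form a set of measure zero. So for each integer $k\geq0$ we can choose $\kappa_k\in(k,k+1)$ such that $\kappa_k$ is not a Reeb period of $\p W$ and $\epsilon\kappa_k$ is not a Reeb period of $\p V$. We take $\kappa_0$ small, as required in (O4).

The flow of $\kappa_k\rho$ preserves $N$ and $E$ and has no $1$-periodic orbit there. Its $1$-periodic orbits therefore fill a compact subset of $U$. A small time-dependent perturbation, compactly supported in $U$, turns $\kappa_k\rho$ into an admissible Hamiltonian $H_k$. Strict inequalities survive small perturbations, so
\begin{equation}\label{eq: Hk}
k\rho<H_k<(k+1)\rho,\qquad H_k=\kappa_k\rho \ \text{ on } N\cup E,\qquad ZH_k\leq H_k \ \text{ outside } W.
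\end{equation}
No $1$-periodic orbit of $H_k$ meets $N$. We call an orbit \emph{inner} if it lies in $W$ and \emph{outer} otherwise. By \eqref{eq: ZH} and \eqref{eq: Hk}, every outer orbit $x$ satisfies
\begin{equation}\label{eq: outer}
\int_{S^1}(x^*\lambda-H_k\,dt)=\int_{S^1}(ZH_k-H_k)\,dt\leq0.
\end{equation}

Let $H_k^W$ be the Hamiltonian on $\hW$ that equals $H_k$ on $W$ and $\kappa_kr$ for $r\geq1$. It is admissible, and its $1$-periodic orbits are exactly the inner orbits of $H_k$. The slopes $\epsilon\kappa_k$ and $\kappa_k$ increase to infinity, so
\begin{equation}\label{eq: limits}
\SH^*(V)=\varinjlim_k\HF^*(H_k),\qquad \SH^*(W)=\varinjlim_k\HF^*(H_k^W).
\end{equation}

\subsection{Adapted Floer data}

\begin{definition}\label{def: adapted}
An admissible Floer datum $(K,J)$ on $\hV$ is \emph{adapted} if its asymptotic Hamiltonians are among the $H_k$ and the following conditions hold.
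\begin{enumerate}
\item[(A1)] On $N$, each $J_z$ is cylindrical and $K=r\gamma$ for some $\gamma\in\Omega^1(S)$.
\item[(A2)] On $\hV\setminus W$ we have $d_SK\leq0$.
\end{enumerate}
Its \emph{restriction} is the datum on $\hW$ that agrees with $(K,J)$ on $W$ and is given for $r\geq1$ by $r\gamma$ and the cylindrical extension of $J$.
\end{definition}

The two conditions imply $d\gamma\leq0$. Hence the restriction is admissible, and its asymptotic Hamiltonians are the corresponding $H_k^W$.

\begin{lemma}\label{lem: data}
The differential of $\CF^*(H_k)$, the continuation map from $H_k$ to $H_{k+1}$, the product $\CF^*(H_k)\otimes\CF^*(H_\ell)\rightarrow\CF^*(H_{k+\ell+2})$, and the PSS map to $\CF^*(H_0)$ can be defined by adapted data whose restrictions define the corresponding operations on $\hW$.
\end{lemma}

\begin{proof}
We take $J$ cylindrical on $N\cup E$ throughout. For Hamiltonians $G>G'$, the \emph{descent} from $G$ to $G'$ on a cylinder or half-cylinder is
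\[
K=\big((1-\tau(s))G+\tau(s)G'\big)\,dt,
\]
where $\tau$ is nondecreasing, goes from $0$ to $1$, and is constant near any finite endpoint. It satisfies $d_SK=\tau'(G'-G)\,ds\wedge dt\leq0$.

For the differential we use $H_k\,dt$. For the continuation map we descend from $H_{k+1}$ to $H_k$. For the PSS map we descend from $H_0$ to $0$, with $\tau=1$ for large $s$. On the pair of pants, choose a closed $1$-form $\beta$ that equals $(k+1)\,dt$ and $(\ell+1)\,dt$ on the positive ends and $(k+\ell+2)\,dt$ on the negative end. Put $K=\rho\beta$ away from the ends. On the negative end we descend from $H_{k+\ell+2}$ to $(k+\ell+2)\rho$. On the positive ends we descend from $(k+1)\rho$ to $H_k$ and from $(\ell+1)\rho$ to $H_\ell$. All these descents exist by \eqref{eq: Hk}. In each case $d_SK\leq0$, and $K=\rho\gamma$ on $N\cup E$ for some $\gamma\in\Omega^1(S)$. So the data are admissible and adapted.

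It remains to see that there is room for the usual generic perturbations. There is no constraint on $J$ over the open set $U$. This set contains all $1$-periodic orbits, and it meets every nonconstant holomorphic sphere because $\omega$ is exact on $N\cup E$. Hence the arguments of \cite{FHS, HS} apply to the differential and to sphere bubbles. For the other three operations, choose $\tau'>0$ far out on the negative end. There (A2) is strict, so it is preserved by small, rapidly decaying perturbations of $F$ supported over $U$. Every solution maps the far part of its negative end into $U$, so these perturbations achieve transversality. The same perturbations, supported over $U\cap W$, do so for the restricted data. A generic choice therefore works on both $\hV$ and $\hW$.
\end{proof}

\subsection{Confinement}

\begin{proposition}\label{prop: confine}
Let $u\colon S\rightarrow\hV$ be a solution for an adapted datum. If the output of $u$ is inner, then $u(S)\subset W$, and in particular all inputs of $u$ are inner. Likewise, every solution $S\rightarrow\hW$ for the restricted datum has image in $W$.
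\end{proposition}

\begin{proof}
Suppose that $u$ leaves $W$. By Sard's theorem, there is a regular value $r_0\in(1,1+\delta)$ of $r\circ u$ such that $u$ leaves $W\cup\{r\leq r_0\}$. Let $\Sigma\subset S$ be the preimage of the complement of $W\cup\{r<r_0\}$. Its boundary $\p\Sigma=u^{-1}\{r=r_0\}$ is compact, because no asymptotic orbit meets $N$. It is nonempty, because $S$ is connected and the output is inner. The ends of $\Sigma$ are the positive ends of $S$ whose inputs are outer.

On $\Sigma$ consider the $1$-form
\[
\sigma=u^*\lambda-F(z,u(z))\,\beta.
\]
Let $(s,t)$ be local holomorphic coordinates, and write $d_{\hV}F$ for the differential of $F$ along $\hV$. Expanding $Y=du-X_F\otimes\beta$ gives
\[
\omega(Y\p_s,Y\p_t)\,ds\wedge dt=u^*\omega-(d_{\hV}F\circ du)\wedge\beta.
\]
By \eqref{eq: Floer} and (A2), it follows that
\[
d\sigma=\omega(Y\p_s,JY\p_s)\,ds\wedge dt-(d_SK)(u)\geq0.
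\]
We apply Stokes' theorem to $\Sigma$ with its ends truncated, and pass to the limit. An end whose input is an outer orbit $x$ of $H_k$ contributes $\int_{S^1}(x^*\lambda-H_k\,dt)$, which is nonpositive by \eqref{eq: outer}. Therefore
\begin{equation}\label{eq: Stokes}
\int_{\p\Sigma}\sigma\geq0.
\end{equation}

Near $\p\Sigma$, condition (A1) gives $F\beta=r\gamma$ and $X_F\otimes\beta=R\otimes\gamma$. Since $\lambda(R)=r$ and $dr(R)=0$, we get $\sigma=\lambda\circ Y$ and $dr\circ Y=d(r\circ u)$. Using \eqref{eq: Floer} and $\lambda\circ J=dr$, we find
\[
\sigma=\lambda\circ Y=-\lambda\circ J\circ Y\circ j=-d(r\circ u)\circ j.
\]
If $\xi$ is a positively oriented tangent vector of $\p\Sigma$, then $j\xi$ points into $\Sigma$. As $r_0$ is a regular value, $d(r\circ u)(j\xi)>0$. So $\sigma(\xi)<0$ at every point of the nonempty curve $\p\Sigma$, contradicting \eqref{eq: Stokes}.

The restricted datum satisfies (A1) and (A2) on $\hW$, where all orbits are inner. The same argument therefore proves the last assertion.
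\end{proof}

\subsection{Coefficients}
The hypothesis on $\p W$ is used only in the next lemma.

\begin{lemma}[{cf.\ \cite[Section 3.4]{KO}}]\label{lem: caps}
A loop in $\Int W$ that is contractible in $\hV$ is contractible in $W$. Moreover $\Gamma_W=\Gamma_V$, and hence $\Lambda_W=\Lambda_V$.
\end{lemma}

\begin{proof}
Let $v$ be a disk in $\hV$ whose boundary $x$ lies in $\Int W$. We may assume that $v$ is transverse to $\p W$. Cut it along the circles $v^{-1}(\p W)$. The image of each circle bounds a disk in $\p W$, which we glue to both sides of the cut. This yields a disk in $W$ with boundary $x$, together with finitely many spheres, each lying in $W$ or in $\hV\setminus\Int W$. The first assertion follows.

Each new disk occurs once with each orientation, so the total area is that of $v$. The spheres in $\hV\setminus\Int W$ have area zero by exactness. Taking $x$ constant, we see that the area of any sphere in $V$ is a sum of areas of spheres in $W$. Thus $\Gamma_V\subset\Gamma_W$, and the opposite inclusion is clear.
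\end{proof}

By the lemma, the inner generators of $\CF^*(H_k)$ are exactly the generators of $\CF^*(H_k^W)$. We cap them by disks in $W$, and use the same disks in both complexes. Then their degrees agree, and a solution contained in $W$ has the same weight in $\hV$ as in $\hW$.

\subsection{The transfer map}
Define a linear map of degree zero over $\Lambda_V=\Lambda_W$ by
\[
\pi\colon\CF^*(H_k)\rightarrow\CF^*(H_k^W),\qquad
\pi(x)=\begin{cases} x & \text{if $x$ is inner,}\\ 0 & \text{if $x$ is outer.}\end{cases}
\]

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\mu$ be the differential, the continuation map, or the product from Lemma \ref{lem: data}. Let $m\in\{1,2\}$ be its number of inputs, and let $\mu^W$ be the operation defined by the restricted datum. We claim that
\begin{equation}\label{eq: commute}
\pi\circ\mu=\mu^W\circ\pi^{\otimes m}.
\end{equation}
Evaluate both sides on generators $x_1,\dots,x_m$, and compare the coefficients of an inner generator $x$. If some $x_i$ is outer, the right side is zero by definition, and the left side is zero by Proposition \ref{prop: confine}. If all $x_i$ are inner, the same proposition shows that the solutions counted on either side lie in $W$, where the two data agree. So both sides count the same maps with the same weights, which proves \eqref{eq: commute}.

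For the differential, \eqref{eq: commute} says that $\pi$ is a cochain map. For the continuation maps, it says that $\pi$ passes to the limits \eqref{eq: limits}, giving a graded linear map
\[
\Phi\colon\SH^*(V;\Lambda_V)\rightarrow\SH^*(W;\Lambda_W).
\]
For the product, it says that $\Phi$ is multiplicative.

It remains to check the square. Let $f$ be a Morse function obtained from $\rho$ by a small perturbation compactly supported in $U$, so that $W=\{f\leq1\}$. Let $f^W$ be the extension of $f|_W$ to $\hW$ by $r$. Choose Morse--Smale metrics that agree on $W$. Since $W$ is a regular sublevel set, $i^*$ is induced by the map $\pi_f\colon C^*(f)\rightarrow C^*(f^W)$ that discards the critical points outside $W$. By Proposition \ref{prop: confine}, a PSS solution $u$ with inner output lies in $W$, both in $\hV$ and in $\hW$. The negative gradient line from $u(z_0)$ then stays in $W$ as well. Comparing coefficients as above gives
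\[
\pi\circ\psi=\psi^W\circ\pi_f,
\]
where $\psi^W$ is the PSS map of the restricted datum. Hence $\Phi\circ c^*=c^*\circ i^*$. Evaluating on $1$ shows that $\Phi$ is unital.
\end{proof}

\begin{remark}
The same argument gives two complements.
\begin{enumerate}
\item \emph{The map $i^*$ preserves the quantum product.} The coefficient of a critical point $q$ in $p_1*p_2$ counts holomorphic spheres, possibly constant, with a gradient line descending from $q$ to the sphere and two descending from the sphere to $p_1$ and $p_2$. Take $J$ cylindrical on $N$. If $q\in W$, then the sphere meets $W$, and the proof of Proposition \ref{prop: confine} with $K=0$ shows that it lies in $W$. So $p_1,p_2\in W$, and the count is the one for $\hW$.
\item \emph{The map $\Phi$ does not depend on our choices.} Let $H_k'$ come from a second set of choices, with function $\rho'$. Since $\rho/\rho'$ is bounded, $H'_\ell>H_k$ for $\ell\gg k$. The descent from $H'_\ell$ to $H_k$ satisfies (A1), on the smaller of the two collars, and (A2). So \eqref{eq: commute} also holds for the continuation maps between the two direct systems.
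\end{enumerate}
\end{remark}

\end{document}
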